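\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Non-recognisability of nilpotence and perfectness]
{Elementary proofs that nilpotence and perfectness are not
first-order recognisable in finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cornulier and Wilson proved that neither the nilpotent groups nor the perfect
groups can be singled out from the other finite groups by a first-order
sentence. Short proofs of their theorems are given here, without ultraproducts.
For nilpotence the argument rests on periodicity in the order of a cyclic group,
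and for perfectness on the subadditivity of the rank of matrices.
\end{abstract}
\maketitle

\section{Introduction}

Call a property of groups \emph{recognisable} in a class of finite groups if
some first-order sentence of group theory is true in exactly those members of
the class that have the property. Commutativity is plainly recognisable among
all finite groups. Much less plainly, so are solubility, by a theorem of Wilson
\cite{Wsol}, and non-abelian simplicity, by a theorem of Felgner \cite{felgner}.

For nilpotence the situation is different. If $\varpi$ is a set of primes, a
\emph{$\varpi$-group} is a finite group whose order has all its prime factors in
$\varpi$, and a \emph{$\varpi'$-group} is one whose order has none there. We
write $C_m$ for the cyclic group of order $m$. The following three theorems are
due to Cornulier and Wilson \cite{CW}, and our purpose is to give simpler proofs
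of them.

\begin{thmintro}\label{thmA}
Let $\varpi$ be a set of primes.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\varpi$ is infinite and omits some prime, then being a
$\varpi'$-group is not recognisable among finite cyclic groups. This applies in
particular to being a $2$-group.
\item Nilpotence is recognisable among finite $\varpi$-groups precisely when
$\varpi$ is finite. Thus it is not recognisable among all finite groups.
\item No first-order formula $\chi(x)$ defines the Fitting subgroup in all
finite groups.
\end{enumerate}
\end{thmintro}

The proof in \cite{CW} analyses ultraproducts of abelian groups in order to
split off a large rational vector space. This phenomenon is related to
Szmielew's work on abelian groups \cite{Szm} and to a theorem of Oger and
Sabbagh \cite[Theorem 2]{OS}. We keep the wreath products $C_m\wr C_q$ of
\cite{CW}, but observe that their multiplication can be described using only
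the addition and order of the integers, with $m$ as a variable. The truth of a
sentence in these groups is therefore an eventually periodic function of $m$,
and all the negative assertions follow at once. The same description of cyclic
groups was used for a different purpose by Garc\'ia \cite[\S4]{Gar}. For the
easy positive assertion in (b) we use the sentence found in \cite{CW}.

\begin{thmintro}\label{thmB}
Perfectness is not recognisable among finite groups.
\end{thmintro}

As in \cite{CW}, which builds on an example of Holt and Plesken
\cite[Lemma 2.1.10]{holt}, we compare a perfect group having a very large centre
with its direct product by a cyclic group. The argument of \cite{CW} involves
the decomposition of an exterior square, Dickson's classification of subgroups
of $\SL_2(q)$, a count of commutators, and a splitting lemma for divisible
nilpotent groups applied in an ultraproduct. Here the group consists of block
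triangular matrices over $\FF_5$, and the comparison is made directly in the
finite groups. Triangular matrix groups of a similar kind are familiar as a
source of non-commutators; see Cassidy \cite{Cas}.

\begin{thmintro}\label{thmC}
Among finite groups, neither the direct powers nor the direct squares of
non-abelian simple groups are recognisable.
\end{thmintro}

This is obtained in \cite{CW} from the continuum hypothesis and Shoenfield's
absoluteness theorem. We note in \S\ref{s_power} that the pigeonhole principle
and an old observation of Mostowski suffice. The further results of \cite{CW},
on pseudofinite groups, are not considered here.

\section{Preliminaries}

We need two textbook lemmas, and we include their proofs.

In a group, $1$ is the only solution of $ee=e$, the inverse of $x$ is the only
solution of $xy=1$, and $x=y$ means $x1=y$. After introducing quantified
variables for subterms, we may therefore assume throughout that all atomic
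formulae of group theory have the form $xy=z$, with $x,y,z$ variables. The
\emph{depth} of a formula is the greatest number of nested quantifiers in it.
The first lemma is the back-and-forth criterion of Fra\"iss\'e and Ehrenfeucht
(see \cite[Chapter 2]{EF}).

\begin{lem}\label{bf}
Let $G,H$ be groups and let $k\geq1$. Suppose that, for $0\leq t\leq k$, certain
pairs of tuples $\underline g\in G^t$, $\underline h\in H^t$ are declared to be
\emph{matched}, in such a way that
\begin{enumerate}[label={\rm(\roman*)}]
\item the empty tuples are matched;
\item if $\underline g,\underline h$ are matched, then
$g_ig_j=g_l\Leftrightarrow h_ih_j=h_l$ for all $i,j,l$;
\item if $\underline g,\underline h$ are matched and $t<k$, then for each
$g\in G$ there is $h\in H$, and for each $h\in H$ there is $g\in G$, such that
$(\underline g,g)$ and $(\underline h,h)$ are matched.
\end{enumerate}
Then $G$ and $H$ satisfy the same sentences of depth at most $k$.
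\end{lem}

\begin{proof}
By induction on formulae, matched $t$-tuples satisfy the same formulae of depth
at most $k-t$: use (ii) for atomic formulae and (iii) for quantifiers. Now apply
(i).
\end{proof}

The second lemma is due to Presburger \cite{Pre}, and the proof is essentially
that of Cooper \cite{Coo}.

\begin{lem}\label{pres}
Let $\psi(m)$ be a first-order formula in one free variable about $(\Z,+,<)$,
with integer constants allowed. There is $d\geq1$ such that
$\psi(m)\Leftrightarrow\psi(m')$ whenever $m,m'\geq d$ and $m\equiv m'\pmod d$.
\end{lem}

\begin{proof}
Call a condition \emph{basic} if it has the form $\ell>0$ or $e\mid\ell$, where
$e$ is a fixed positive integer and $\ell$ is an integer polynomial of degree at
most $1$ in the variables. For a Boolean combination of basic conditions on $m$
the conclusion is clear. Atomic formulae are Boolean combinations of basic
conditions, so it is enough to show that if $\varphi(x,\underline y)$ is such a
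combination, then $(\exists x)\varphi$ is equivalent to another.

Multiplying the conditions (and their moduli) by positive integers, we arrange
that every non-zero coefficient of $x$ is $\pm c$, for a single $c\geq1$. Taking
$cx$ as the new variable, and requiring it to be divisible by $c$, we reduce to
the case $c=1$. The inequalities involving $x$ now compare it with certain
polynomials $\ell_1(\underline y),\dots,\ell_r(\underline y)$. Put $\ell_0=0$,
and let $e$ be a positive common multiple of the moduli. If a solution $x$ is at
distance more than $e$ from every $\ell_i(\underline y)$, then moving it by $e$
towards $0$ affects none of the conditions and decreases $|x|$. Hence
\[
(\exists x)\varphi(x,\underline y)\quad\Longleftrightarrow\quad
\bigvee_{0\leq i\leq r}\ \bigvee_{|j|\leq e}
\varphi\big(\ell_i(\underline y)+j,\underline y\big).\qedhere
\]
\end{proof}

\section{Cyclic groups, nilpotence and Theorem \ref{thmA}}

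For $m,q\geq1$, the wreath product $C_m\wr C_q$ consists of the tuples of
integers $(a_0,\dots,a_{q-1};t)$ with $0\leq a_i<m$ and $0\leq t<q$. The
equation $(\underline a;t)(\underline b;u)=(\underline c;v)$ means that
\[
v\equiv t+u\pmod q\qquad\text{and}\qquad
c_i\equiv a_i+b_{i+t}\pmod m\quad\text{for all }i,
\]
with subscripts read modulo $q$. For $q=1$ this group is $C_m$.

\begin{prop}\label{periodic}
For each sentence $\theta$ and each $q\geq1$ there is $d\geq1$ such that
$C_m\wr C_q$ and $C_{m'}\wr C_q$ agree on $\theta$ whenever $m,m'\geq d$ and
$m\equiv m'\pmod d$.
\end{prop}

\begin{proof}
For $a,b,c$ in $\{0,\dots,m-1\}$, the congruence $c\equiv a+b\pmod m$ says that
$c=a+b$ or $c+m=a+b$. As $q$ is fixed, we can list the possible triples
$(t,u,v)$, and so express the equation above by one formula about $(\Z,+,<)$ in
which $m$ is a free variable. Use this formula for the atomic subformulae of
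$\theta$, and replace each quantifier by $q+1$ quantifiers over the ranges
$0\leq a_i<m$ and $0\leq t<q$. The result is a formula $\psi(m)$ which, for
$m\geq1$, is true exactly when $C_m\wr C_q$ satisfies $\theta$. Apply
Lemma~\ref{pres}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose first that $\varpi$ is infinite. Let $\theta$ be any sentence and $q$ a
prime. Choose $d$ so that Proposition~\ref{periodic} applies both to the groups
$C_m$ and to the groups $C_m\wr C_q$ (take the product of the two values).
Choose $p\in\varpi$ not dividing $qd$, and $e\geq1$ with $p^e\equiv1\pmod d$.
The integers
\[
m=q^d\qquad\text{and}\qquad m'=q^dp^e
\]
are at least $d$ and are congruent modulo $d$. So $\theta$ does not distinguish
$C_m$ from $C_{m'}$, nor $C_m\wr C_q$ from $C_{m'}\wr C_q$.

For (a), take $q\notin\varpi$. Then $C_m$ is a $\varpi'$-group and $C_{m'}$ is
not. The case of $2$-groups is that in which $\varpi$ consists of the odd
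primes.

For (b), take $q\in\varpi$, so that both wreath products are $\varpi$-groups.
The first is a $q$-group, and hence is nilpotent. The second is not nilpotent,
since its elements $(m'/p,0,\dots,0;0)$ and $(0,\dots,0;1)$ have coprime orders
$p$ and $q$ but do not commute.

Now let $\varpi$ be finite. Following \cite{CW}, take the conjunction, over all
distinct $p,q\in\varpi$, of the sentences
\[
(\forall x)(\forall y)\big(\,[x^p,y]=[x,y^q]=1\ \to\ [x,y]=1\,\big).
\]
Each holds in every group of prime-power order, where $x\in\langle x^p\rangle$
or $y\in\langle y^q\rangle$. Each therefore holds in direct products of such
groups, that is, in all finite nilpotent groups. A non-nilpotent $\varpi$-group
is not the direct product of Sylow subgroups, so for some distinct
$p,q\in\varpi$ it has a $p$-element $x$ and a $q$-element $y$ that do not
commute. Choosing them with the product of their orders minimal, we have
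$[x^p,y]=[x,y^q]=1$, and the sentence fails. This completes (b).

Finally, if $\chi(x)$ defined the Fitting subgroup in all finite groups, then
$(\forall x)\chi(x)$ would recognise nilpotence. So (c) follows from (b).
\end{proof}

\section{Perfect groups and Theorem \ref{thmB}}

Let $M$ be the space of $n\times n$ matrices over $\FF_5$, and let $G_n$ be the
group of block matrices
\[
(s,x,y,z)=\begin{pmatrix}I_n&x&z\\0&s&y\\0&0&I_n\end{pmatrix},
\]
where $s\in\SL_2(5)$, $z\in M$, and $x$, $y$ are arbitrary matrices over $\FF_5$
of sizes $n\times2$ and $2\times n$. The multiplication is
\begin{equation}\label{law}
(s,x,y,z)(s',x',y',z')=(ss',\ x'+xs',\ y+sy',\ z+z'+xy').
\end{equation}

\begin{lem}\label{perfect}
The group $G_n$ is perfect.
\end{lem}

\begin{proof}
The group is generated by the elements
\[
\sigma_s=(s,0,0,0),\quad \xi_x=(1,x,0,0),\quad
\eta_y=(1,0,y,0),\quad \zeta_z=(1,0,0,z),
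\]
since $(s,x,y,z)=\eta_y\sigma_s\xi_x\zeta_z$. We check that they all vanish in
the abelianisation. The $\sigma_s$ do so because $\SL_2(5)$ is perfect. The
$\xi_x$ and $\eta_y$ do so because they have order dividing $5$ and are inverted
under conjugation by $\sigma_{-1}$. Lastly,
$\xi_x\eta_y=\eta_y\xi_x\zeta_{xy}$, so $\zeta_{xy}$ is a commutator. The
products $xy$ include all matrices of rank $1$, and these generate $M$
additively.
\end{proof}

The only property of \eqref{law} needed from now on is that the term $xy'$ has
rank at most $2$. The next proof adapts the standard back-and-forth argument for
long linear orders, in which a bound on distances is halved at each step
(see \cite[Chapter 2]{EF}). Here rank plays the part of distance.

\begin{prop}\label{absorb}
If $k\geq1$ and $n>2^{k+1}$, then $G_n$ and $G_n\times C_5$ satisfy the same
sentences of depth at most $k$.
\end{prop}

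\begin{proof}
Write the elements of $G_n$ as pairs $(u,z)$, with $u=(s,x,y)$ and $z\in M$. The
group $G_n\times C_5$ consists of the pairs $(u,w)$ with $w$ in the larger space
$M\oplus\FF_5$, multiplied by the same rule \eqref{law}. Let
\[
B_r=\{b\in M\mid \operatorname{rank}b\leq2^{r+1}\}.
\]
This set is closed under scalar multiplication, and $B_r+B_r\subseteq B_{r+1}$.
Each of its members is the product of an $n\times2^{r+1}$ matrix and a
$2^{r+1}\times n$ matrix, so $|B_r|\leq5^{2^{r+2}n}$.

Declare a $t$-tuple $(u_i,z_i)_{i\leq t}$ in $G_n$ and a $t$-tuple
$(u_i,w_i)_{i\leq t}$ in $G_n\times C_5$, with the same first components, to be
matched if
\begin{equation}\label{match}
\sum c_iz_i=b\iff\sum c_iw_i=b
\qquad\text{for all } c_1,\dots,c_t\in\FF_5,\ b\in B_{k-t}.
\end{equation}
We verify the conditions of Lemma~\ref{bf}. Condition (i) is trivial. By
\eqref{law}, the equation $(u_i,z_i)(u_j,z_j)=(u_l,z_l)$ consists of a condition
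on $u_i,u_j,u_l$ alone and the equation $z_l-z_i-z_j=x_iy_j$. Since
$x_iy_j\in B_0$, condition (ii) follows from \eqref{match}.

For (iii), let $t<k$, put $r=k-t-1$, and let $(u,z)\in G_n$. We must find $w$
such that
\begin{equation}\label{step}
cz+\sum c_iz_i=b\iff cw+\sum c_iw_i=b
\qquad\text{for all } c,c_i\in\FF_5,\ b\in B_r.
\end{equation}

Suppose first that $z=b_0+\sum a_iz_i$ with $b_0\in B_r$ and $a_i\in\FF_5$. Put
$w=b_0+\sum a_iw_i$. Then \eqref{step} is the instance of \eqref{match} with
coefficients $c_i+ca_i$ and right-hand side $b-cb_0\in B_{r+1}=B_{k-t}$.

Otherwise $z\notin B_r+\langle z_1,\dots,z_t\rangle$. The set
$B_r+\langle w_1,\dots,w_t\rangle$ has at most $5^{2^{k+1}n+k}$ elements, and
this is less than $|M|=5^{n^2}$, because $n^2-2^{k+1}n\geq n>k$. Choose $w\in M$
outside this set. For $c\neq0$ both sides of \eqref{step} are then false, and
for $c=0$ it follows from \eqref{match}.

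If instead $(u,w)\in G_n\times C_5$ is given, the same argument with the letters
$z$ and $w$ interchanged produces a suitable $z$, which in both cases lies
in~$M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A sentence of depth $k$ that is true in all finite perfect groups is true in
every $G_n$, by Lemma~\ref{perfect}. By Proposition~\ref{absorb} it is then true
in the non-perfect group $G_n\times C_5$ for $n>2^{k+1}$.
\end{proof}

\section{Powers of simple groups and Theorem \ref{thmC}}\label{s_power}

The following is the simplest case of the results on products of Mostowski
\cite{Mos} and of Feferman and Vaught \cite{FV}.

\begin{lem}\label{product}
For each formula $\theta$ there are finitely many formulae $\alpha_i,\beta_i$
with the following property. For all groups $S,T$, a tuple in $S\times T$
satisfies $\theta$ if and only if, for some $i$, its projection to $S$ satisfies
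$\alpha_i$ and its projection to $T$ satisfies $\beta_i$.
\end{lem}

\begin{proof}
For atomic $\theta$ the single pair $(\theta,\theta)$ will do. The property is
preserved by Boolean operations, by passing to disjunctive normal form. If the
pairs $(\alpha_i,\beta_i)$ serve for $\theta$, then the pairs
$\big((\exists x)\alpha_i,(\exists x)\beta_i\big)$ serve for
$(\exists x)\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Given a sentence $\theta$, take sentences $\alpha_i,\beta_i$ as in
Lemma~\ref{product}. Among the alternating groups of degree at least $5$ there
are two, $S$ and $T$, of different degrees that agree on each of the finitely
many $\beta_i$. Then $S\times S$ and $S\times T$ agree on $\theta$. The former
is the direct square of a non-abelian simple group. The latter has two
non-isomorphic composition factors, and so is not a direct power of any simple
group.
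\end{proof}

\end{document}
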